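\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bo}{\boldsymbol{o}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An optimal randomized algorithm for\\ nonmonotone $k$-submodular function maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unconstrained maximization of a nonnegative $k$-submodular function given by a value oracle. The best possible approximation ratio is known for $k=2$ and for $k\ge5$. For $k=3,4$ it was known to lie between $\frac{\sqrt{17}-3}{2}=0.5615\ldots$ and $\frac{k}{2k-1}$.

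For every fixed $k\ge2$, we give a randomized algorithm whose ratio is optimal up to an arbitrarily small loss. The optimal ratio $\rho_k$ is the value of a variational problem. We prove that $\frac{\sqrt{17}-3}{2}<\rho_k<0.564$ for $k=3,4$. Thus neither of the previous bounds is tight, and the ratio $\frac{k}{2k-1}$ can be approached if and only if $k\ge5$.
\end{abstract}

\noindent\textbf{Key words.} $k$-submodular function, randomized algorithm, value oracle, symmetry gap

\noindent\textbf{AMS subject classifications.} 90C27, 68W25

\section{Introduction}
A function $f:2^V\to\R$ is called submodular when $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq V$. For nonnegative submodular functions given by a value oracle, the approximability of the maximum is settled. Buchbinder et al.\ \cite{BFNS} achieved the ratio $1/2$, and Feige et al.\ \cite{FMV} proved that any larger ratio needs exponentially many queries.

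Huber and Kolmogorov \cite{HK} extended submodularity to $k$ labels. Let $[k]=\{1,\dots,k\}$ and $n=|V|$. We call a vector in $\{0,\dots,k\}^V$ a labeling, where $0$ means that an element has no label.

\begin{definition}[\cite{HK}]
For labelings $\bs,\bs'$, let $\bs\sqcap\bs'$ be their common value where they agree and $0$ elsewhere. Let $\bs\sqcup\bs'$ be $0$ where they have distinct nonzero labels and their maximum elsewhere. A function $f:\{0,\dots,k\}^V\to\R$ is \emph{$k$-submodular} if $f(\bs)+f(\bs')\ge f(\bs\sqcap\bs')+f(\bs\sqcup\bs')$ for all $\bs,\bs'$.
\end{definition}

Throughout, $k\ge2$ is fixed, $f$ is nonnegative, and $\OPT=\max f$. A randomized algorithm has ratio $\rho$ if its output always satisfies $\E f(\bs)\ge\rho\cdot\OPT$. Ward and \v{Z}ivn\'y \cite{WZ} showed that the best ratio for $k=2$ is $1/2$. Iwata et al.\ \cite{ITY} obtained $1/2$ for every $k$, and $\frac{k}{2k-1}$ for monotone functions. For nonmonotone functions, Oshima \cite{Osh} obtained $\frac{k^2+1}{2k^2+1}$ for $k\ge3$, and
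\[
\alpha:=\frac{\sqrt{17}-3}{2}=0.56155\ldots
\]
for $k=3$. He also showed that his analysis cannot go beyond $\alpha$. Recently, Aggarwal \cite{Agg} reached $\alpha$ for $k=3,4$ and $\frac{k}{2k-1}$ for $k\ge5$, up to an arbitrarily small loss. Chen \cite{Chen} proved that exceeding $\frac{k}{2k-1}$ needs exponentially many queries, even for monotone functions. These results leave open the cases $k=3$ and $k=4$, with upper bounds $3/5$ and $4/7=0.5714\ldots$.

In this paper, we define a constant $\rho_k$ by a variational problem and prove that it is the exact threshold. For every $\epsilon>0$, the ratio $\rho_k-\epsilon$ is achieved with $O(n^3)$ queries (Theorem \ref{thm:alg}), while $\rho_k+\epsilon$ needs exponentially many (Theorem \ref{thm:hard}). We then prove (Theorems \ref{thm:lower} and \ref{thm:upper}) that
\[
\alpha<\rho_k<0.564\qquad(k=3,4).
\]
So our algorithm beats the previous ratio in both open cases, and the thresholds are located to within $0.0025$. We do not obtain $\rho_3$ or $\rho_4$ in closed form. The inequality $\rho_k>\alpha$ is proved by compactness, and we give no numerical value for the margin. The algorithm uses a finite table, depending only on $k$ and $\epsilon$, whose existence is also proved by compactness.

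Several ideas come from earlier work. The query lower bound adapts the symmetry gap method of Vondr\'ak \cite{Von}. Online learning was applied to $k$-submodular functions by Soma \cite{Soma}, and Aggarwal \cite{Agg} combined it with an inequality whose error term is linear in the unknown optimum. A lower bound based on first-order balance is matched to an algorithm through duality in the recent preprint \cite{DR}, which treats DR-submodular maximization under down-closed constraints. Section \ref{sec:alg} has the same pattern. Here the unknown label of an element is described by a probability vector, and the reweighting \eqref{eq:theta} reduces these vectors to finitely many. Finally, our hard function is piecewise affine in the fraction of correct labels, as is the one in \cite{Chen}.

Section \ref{sec:pre} collects preliminaries and defines $\rho_k$. Section \ref{sec:alg} gives the algorithm and the matching query bound. Sections \ref{sec:lower} and \ref{sec:upper} bound $\rho_3$ and $\rho_4$ from below and from above. Section \ref{sec:con} concludes.

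\section{Preliminaries and previous works}\label{sec:pre}
Write $\bs\preceq\bs'$ if $\bs'$ agrees with $\bs$ wherever $\bs$ is nonzero. If $\bs(e)=0$, let $\Delta_{e,j}f(\bs)$ be the change in $f$ when $e$ receives label $j$. A vector $a\in\R^k$ is \emph{pairwise monotone} if $a_i+a_j\ge0$ for all $i\ne j$.

\begin{theorem}[{\cite[Theorem 7]{WZ}}]\label{thm:WZ}
A function $f$ is $k$-submodular if and only if the following hold. First, $\Delta_{e,j}f(\bs)\ge\Delta_{e,j}f(\bs')$ whenever $\bs\preceq\bs'$ and $\bs'(e)=0$. Second, $(\Delta_{e,j}f(\bs))_{j\in[k]}$ is pairwise monotone whenever $\bs(e)=0$.
\end{theorem}

In particular, some maximizer of $f$ lies in $[k]^V$.

\subsection{Admissible functions}
Let $S$ be the set of probability vectors in $\R^k$, and let $P=\{x\in\R^k:x\ge0,\ \sum_jx_j\le1\}$. We write $\chi_i$ for the $i$th unit vector, $\one$ for an all-ones vector, and $t^+=\max\{t,0\}$. For a finite set $C$, a point $x\in P^C$ consists of blocks $x_c\in P$, and $\nabla_c$ is the gradient in block $c$.

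\begin{definition}
A $C^1$ function $F:P^C\to\R_{\ge0}$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\nabla F(x)\ge\nabla F(x')$ whenever $x\le x'$, and
\item[(A2)] $\nabla_cF(x)$ is pairwise monotone for all $c$ and $x$.
\end{itemize}
\end{definition}

For $z\in P^V$, draw a labeling $\bs$ by giving each $e$ independently label $j$ with probability $z_{e,j}$, and no label otherwise. The multilinear extension of $f$ is $F(z)=\E f(\bs)$; see \cite{ZHW}. We have $\partial_{e,j}F(z)=\E\,\Delta_{e,j}f(\bs_{-e})$, where $\bs_{-e}$ is $\bs$ with the label of $e$ removed. If $z\le z'$, the labelings can be coupled so that $\bs\preceq\bs'$. Hence $F$ is admissible by Theorem \ref{thm:WZ}.

\begin{lemma}\label{lem:stable}
Let $F$ be admissible, and let every block of $o\in P^C$ be a unit vector. If $0\le\epsilon\le1/2$, $z\in P^C$ and $z\ge(1-\epsilon)o$, then $F(z)\ge(1-4\epsilon)F(o)$.
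\end{lemma}
\begin{proof}
Let $z(t)=(1-t)o+tz$ and $a_c=\ip{\nabla_cF(z(t))}{o_c}$. By (A2), the other derivatives in block $c$ are at least $-a_c$. Hence $\frac{d}{dt}F(z(t))\ge-2\epsilon\sum_ca_c^+$. Subtract $o_c/2$ from each block of $z(t)$ with $a_c>0$. By (A1), this lowers $F$ by at least $\frac12\sum_ca_c^+$, so $\sum_ca_c^+\le2F(z(t))$. Therefore $F(z)\ge\exp(-4\epsilon)F(o)$.
\end{proof}

Let $\xi$ be a random variable with density $\omega(t)=30t^2(1-t)^2$ on $[0,1]$. For $0<\epsilon<1$, put
\[
F^\epsilon(x)=\E\,F\big((1-\epsilon)x+\epsilon\xi\one/k\big).
\]

\begin{lemma}\label{lem:smooth}
If $F$ is admissible and $F\le1$, then the same holds for $F^\epsilon$, and $\nabla F^\epsilon$ is $L$-Lipschitz for a constant $L=L(k,\epsilon)$.
\end{lemma}
\begin{proof}
The first assertion is clear. By (A1), all entries of the distributional Hessian of $F^\epsilon$ are nonpositive. Their sum is the second derivative in direction $\one$. Since $\omega$ and $\omega'$ vanish at $0$ and $1$, integration by parts bounds this derivative in absolute value by $L=(k/\epsilon)^2\int|\omega''|$. So the entries are bounded functions whose absolute values sum to at most $L$.
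\end{proof}

\subsection{Balanced models}
Take a finite set $\T$ of \emph{types}, each with a rational vector $q_\tau\in S$. Let $C=\{(\tau,i):q_{\tau,i}>0\}$ be the set of \emph{classes}. One should think of $q_{\tau,i}$ as the fraction of the elements of type $\tau$ whose optimal label is $i$. An algorithm can see the type of an element, but not its class.

A point $x\in P^C$ is \emph{blind} if $x_{\tau,i}$ does not depend on $i$; we then write $x_\tau$ for this block. Let $\B$ be the set of blind points, and define $\bo\in P^C$ by $\bo_{\tau,i}=\chi_i$. For $F$ on $P^C$, put
\[
y_\tau=\sum_i\nabla_{\tau,i}F,\qquad I_{\tau,i}F=\nabla_{\tau,i}F-q_{\tau,i}\,y_\tau .
\]

\begin{definition}
A \emph{balanced model} is a set of types with an admissible function $F$ on $P^C$ such that $F(\bo)>0$ and every $I_{\tau,i}F$ vanishes on $\B$. We define
\[
\rho_k=\inf\frac{\max_{\B}F}{F(\bo)},
\]
where the infimum is over all balanced models with $k$ labels.
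\end{definition}

Constant functions show that $\rho_k\le1$.

\section{A randomized algorithm for $k\ge2$}\label{sec:alg}
\subsection{Key lemmas}
Fix a rational $\epsilon\in(0,1/20)$, and let $S_\epsilon=\{q\in S:q\ge\epsilon\one/k\}$. Let $\T$ index the positive points $q_\tau$ of a fine rational grid in $S$, and let $\tau(q)$ index a grid point nearest to $q$. We take the grid so fine that
\begin{equation}\label{eq:theta}
\theta_i(q):=(1-\epsilon)\frac{q_{\tau(q),i}}{q_i}\in[1-2\epsilon,1]\qquad(q\in S_\epsilon,\ i\in[k]).
\end{equation}
Let $\mathcal K$ be the set of admissible functions on $P^C$ that are at most $1$ and have an $L(k,\epsilon)$-Lipschitz gradient. This set is convex, and it is compact in the $C^1$ norm by the Arzel\`a--Ascoli theorem. The first lemma provides the table used by the algorithm.

\begin{lemma}\label{lem:table}
There are a finite set $X\subset\B$, a probability vector $\mu$ on $X$, and vectors $\lambda_{x,\tau,i}\in\R^k$ such that every $H\in\mathcal K$ satisfies
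\begin{equation}\label{eq:table}
\sum_{x\in X}\mu_xH(x)+\sum_{x\in X}\sum_{\tau,i}\ip{\lambda_{x,\tau,i}}{I_{\tau,i}H(x)}\ge\rho_kH(\bo)-\epsilon.
\end{equation}
\end{lemma}
\begin{proof}
Let $X_1\subset X_2\subset\cdots$ be finite sets whose union is dense in $\B$. We claim that for some $m$,
\begin{equation}\label{eq:robust}
\max_{X_m}H+m\max_{x\in X_m}\max_{\tau,i}\|I_{\tau,i}H(x)\|_\infty\ge\rho_kH(\bo)-\epsilon\qquad(H\in\mathcal K).
\end{equation}
Otherwise, choose a violating $H_m$ for each $m$. Its vectors $I_{\tau,i}H_m$ have norm at most $1/m$ on $X_m$. A limit point $H$ of the sequence is therefore a balanced model with $\max_\B H\le\rho_kH(\bo)-\epsilon$, which is impossible.

Put $X=X_m$. The left side of \eqref{eq:robust} is the maximum of the left side of \eqref{eq:table} over all $\mu$ and all $\lambda$ with $\|\lambda\|_1\le m$. The expression is bilinear, and it involves only finitely many continuous linear functionals of $H$. The minimax theorem gives one pair $(\mu,\lambda)$ that works for all $H\in\mathcal K$.
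\end{proof}

Now let $F$ be the multilinear extension of the input $f$. The algorithm keeps a guess $q_e\in S_\epsilon$ for the optimal label of each element $e$. For $\bq=(q_e)\in S_\epsilon^V$ and $x\in X$, define a random point $z(\bq,x)\in P^V$ by
\[
z(\bq,x)_e=(1-\epsilon)x_{\tau(q_e)}+\epsilon\xi\one/k.
\]
Define a number $U(\bq)$ and vectors $r_e(\bq)\in\R^k$ as follows, where $\tau=\tau(q_e)$:
\begin{align}
U(\bq)&=\sum_{x\in X}\mu_x\,\E F(z(\bq,x)),\notag\\
r_{e,l}(\bq)&=(1-\epsilon)\,\theta_l(q_e)\sum_{x\in X}\Big\langle\lambda_{x,\tau,l}-\sum_iq_{\tau,i}\lambda_{x,\tau,i},\ \E\nabla_eF(z(\bq,x))\Big\rangle.\label{eq:r}
\end{align}

\begin{lemma}\label{lem:linear}
There is $p\in S_\epsilon^V$ such that every $\bq\in S_\epsilon^V$ satisfies
\[
U(\bq)+\sum_e\ip{r_e(\bq)}{p_e-q_e}\ge(\rho_k-17\epsilon)\OPT.
\]
\end{lemma}
\begin{proof}
We may assume $\OPT>0$. Fix $\bq$ and an arbitrary $\bs\in[k]^V$. For $x\in P^C$, let $\bar x_\tau=\sum_iq_{\tau,i}x_{\tau,i}$, and let $\tilde F(x)$ be the value of $F$ at the point with blocks
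\[
(1-\theta)\bar x_\tau+\theta x_{\tau,\bs(e)},\qquad\text{where }\tau=\tau(q_e)\text{ and }\theta=\theta_{\bs(e)}(q_e).
\]
These blocks are convex combinations of blocks of $x$, so $\tilde F$ is admissible. By Lemma \ref{lem:smooth}, $\tilde F^\epsilon/\OPT\in\mathcal K$.

For $x\in X$, we have $\tilde F^\epsilon(x)=\E F(z(\bq,x))$, and the chain rule gives
\[
I_{\tau,i}\tilde F^\epsilon(x)=(1-\epsilon)\sum_{e:\,\tau(q_e)=\tau}\theta_{\bs(e)}(q_e)\big([\bs(e)=i]-q_{\tau,i}\big)\,\E\nabla_eF(z(\bq,x)).
\]
Here $[\cdot]$ is the indicator. Also, $\tilde F^\epsilon(\bo)$ is an average of values of $F$ at points whose blocks are at least $(1-3\epsilon)\chi_{\bs(e)}$. By \eqref{eq:table} and Lemma \ref{lem:stable},
\[
U(\bq)+\sum_er_{e,\bs(e)}(\bq)\ge\rho_k(1-12\epsilon)f(\bs)-\epsilon\,\OPT.
\]

Let $\bs^*\in[k]^V$ maximize $f$, and put $p_e=(1-\epsilon)\chi_{\bs^*(e)}+\epsilon\one/k$. We average the last inequality over $\bs$ drawn from $p$. Lemma \ref{lem:stable} gives $F(p)\ge(1-4\epsilon)\OPT$, so
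\[
U(\bq)+\sum_e\ip{r_e(\bq)}{p_e}\ge(\rho_k-17\epsilon)\OPT.
\]
Finally, $q_{e,l}\,\theta_l(q_e)=(1-\epsilon)q_{\tau(q_e),l}$ by \eqref{eq:theta}. Hence \eqref{eq:r} gives $\ip{r_e(\bq)}{q_e}=0$.
\end{proof}

\subsection{The algorithm}
Let $M=\max_{e,j}\Delta_{e,j}f(\boldsymbol 0)$, so that $M\le\OPT$. By Theorem \ref{thm:WZ}, every marginal of $f$ lies in $[-M,M]$. Thus there is a constant $R=R(k,\epsilon)\ge1$ such that the vectors $\hat r_e$ in Algorithm \ref{alg} have Euclidean norm at most $RM$.

\begin{algorithm}
\caption{Randomized $k$-submodular maximization}\label{alg}
\begin{algorithmic}[1]
\State Compute $M$. If $M=0$, return $\boldsymbol 0$.
\State $N\gets\lceil2Rn/\epsilon\rceil^2$, \ $\gamma\gets1/(RM\sqrt N)$, \ $q_e\gets\one/k$ for all $e$.
\For{$t=1,\dots,N$}
\State For each $x\in X$, draw $\xi$ and then a labeling $\bs^x$ from $z(\bq,x)$.
\State Compute $\hat r_e$ by \eqref{eq:r}, with $(\Delta_{e,j}f(\bs^x_{-e}))_{j\in[k]}$ in place of $\E\nabla_eF(z(\bq,x))$.
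\State For each $e$, replace $q_e$ by the Euclidean projection of $q_e+\gamma\hat r_e$ onto $S_\epsilon$.
\EndFor
\State \Return the best labeling drawn.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm \ref{alg} has ratio $\rho_k-18\epsilon$. For fixed $k$ and $\epsilon$, it uses $O(n^3)$ queries and arithmetic operations.
\end{theorem}
\begin{proof}
If $M=0$, then $f$ is constant. Otherwise, we use the usual estimate for online gradient ascent \cite{Zin}. Let $\bq^t$ and $\hat r^t$ be the vectors in iteration $t$. Projection does not increase the distance to $p_e$, so
\[
2\gamma\ip{\hat r^t_e}{p_e-q^t_e}\le\|q_e^t-p_e\|^2-\|q_e^{t+1}-p_e\|^2+\gamma^2R^2M^2.
\]
Summing over $t$ and $e$, we get
\[
\frac1N\sum_{t,e}\ip{\hat r_e^t}{p_e-q_e^t}\le\frac{3nRM}{2\sqrt N}\le\epsilon\,\OPT.
\]
Given $\bq^t$, the expectation of $\hat r_e^t$ is $r_e(\bq^t)$. By Lemma \ref{lem:linear}, $\frac1N\sum_t\E\,U(\bq^t)\ge(\rho_k-18\epsilon)\OPT$. The left side is the expectation of a weighted average of the values of the labelings drawn, so the best of them does at least as well. There are $O(n^2)$ iterations, each of cost $O(n)$.
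\end{proof}

\subsection{A matching query bound}
\begin{theorem}\label{thm:hard}
For every $\epsilon>0$, a randomized algorithm with ratio $\rho_k+\epsilon$ makes $\exp(\Omega(n))$ queries in the worst case, for infinitely many $n$.
\end{theorem}
\begin{proof}
We may assume $\rho_k+\epsilon\le1$. Take a balanced model with $F(\bo)=1$ and $\max_\B F<\rho_k+\epsilon/2$. In particular, $\bo$ is not blind. The functions $F^\delta$ are balanced and converge uniformly to $F$ as $\delta\to0$. By Lemma \ref{lem:smooth}, we may therefore assume that $\nabla F$ is Lipschitz. Implied constants below depend only on this model.

Let $\bar x$ be the blind point with $\bar x_\tau=\sum_iq_{\tau,i}x_{\tau,i}$. Put $G(x)=F(\bar x)$ and $r(x)=\|x-\bar x\|$. The function $G$ is admissible. By balance, $F-G$ and its gradient vanish on $\B$. Hence $F-G=O(r^2)$ and $\nabla(F-G)=O(r)$.

Given $\eta>0$, choose $\delta>0$ and a smooth $\phi:[0,\infty)\to[0,1]$ such that
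\[
\phi=0\text{ on }[0,\delta],\qquad\phi(r(\bo))=1,\qquad t|\phi'(t)|\le\eta,\qquad t^2|\phi''(t)|\le\eta.
\]
A slowly varying cutoff function of $\log t$ has these properties. The gradient of $(1-\phi(r))G+\phi(r)F$ differs by $O(\eta)$ from $(1-\phi(r))\nabla G+\phi(r)\nabla F$, and the same holds for its Hessian almost everywhere.

Let $\Sigma(x)=\sum_\tau\|\bar x_\tau\|_1$ and $h=\Sigma\,(2|\T|+1-\Sigma)\ge0$. All first derivatives of $h$ are at least a positive constant, and all second derivatives are negative constants. So, for a large constant $K$, the function
\[
\hat F=(1-\phi(r))G+\phi(r)F+K\eta h
\]
is admissible with Lipschitz gradient, and the pair sums in (A2) are at least $\eta$. Moreover, $\hat F(\bo)\ge1$. If $r(x)\le\delta$, then $\hat F(x)=\hat F(\bar x)\le\max_\B F+O(\eta)$. Fix $\eta$ so small that this bound is below $\rho_k+3\epsilon/4$.

Take $N$ elements of each type $\tau$, where all $Nq_{\tau,i}$ are integers. Split them uniformly at random into classes $(\tau,i)$ of sizes $Nq_{\tau,i}$. For a labeling $\bs$, let $x(\bs)_{c,j}$ be the fraction of class $c$ that has label $j$, and put $f(\bs)=\hat F(x(\bs))$. Each marginal of $f$ is the integral of a partial derivative of $\hat F$ over a segment of length $O(1/N)$. Thus (A1) gives the first condition of Theorem \ref{thm:WZ}. The slack $\eta$ and the Lipschitz bound give the second one for large $N$. So $f$ is nonnegative and $k$-submodular, with $1\le\OPT=O(1)$.

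For fixed $\bs$, the point $\overline{x(\bs)}$ does not depend on the split. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, $r(x(\bs))\le\delta$ except with probability $\exp(-\Omega(\delta^2N))$. Fix the random bits of an algorithm that makes at most $Q$ queries, and run it on the function $\bs\mapsto\hat F(\overline{x(\bs)})$. Except with probability $(Q+1)\exp(-\Omega(\delta^2N))$, all its queries and its output satisfy $r\le\delta$. In that event it behaves in the same way on $f$, and its output has value below $\rho_k+3\epsilon/4$. Hence the ratio $\rho_k+\epsilon$ forces $Q=\exp(\Omega(N))$.
\end{proof}

\section{An improved ratio for $k=3,4$}\label{sec:lower}
In this section $k\in\{3,4\}$. Put $c_0=\frac{\sqrt{17}-1}{4}$. We use the identities
\[
\alpha^2+3\alpha=2,\qquad\alpha=\frac1{1+c_0}=2c_0-1,\qquad2c_0^2+c_0=2.
\]

\subsection{Key lemmas}
We say that $p\in S$ is \emph{$c$-good} for $q\in S$ if
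\begin{equation}\label{eq:good}
\sum_iq_i\ip{\chi_i-p}{a^i}\le c\ip py
\end{equation}
for all pairwise monotone $y,a^1,\dots,a^k$ with $a^i\le y$. This is the one-step inequality of \cite{ITY,Osh}, averaged over the optimal label.

The first lemma shows that the only obstruction to improving $c_0$ is an optimal label that is uniformly distributed on two candidates. Its first assertion corresponds to the known ratio $\alpha$ \cite{Agg,Osh}; we need the second.

\begin{lemma}\label{lem:greedy}
Every $q\in S$ has a $c_0$-good vector. For every $\eta>0$, there is $c\in(0,c_0)$ such that every $q$ whose second largest entry is at most $1/2-\eta$ has a $c$-good vector.
\end{lemma}

The second lemma shows that this obstruction cannot persist throughout a model.

\begin{lemma}\label{lem:pair}
There is $\alpha'>\alpha$ with the following property. Let $H(u,v,w)$ be an admissible function with one block and three labels, such that $H_u=H_v$ whenever $u=v$. Then $\max_{v,w}H(v,v,w)\ge\alpha'H(1,0,0)$.
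\end{lemma}

We prove these lemmas in Sections \ref{sec:pfgreedy} and \ref{sec:pfpair}.

\subsection{The improved ratio}
\begin{theorem}\label{thm:lower}
For $k=3,4$, we have $\rho_k>\frac{\sqrt{17}-3}{2}$.
\end{theorem}
\begin{proof}
Suppose that $\rho_k\le\alpha$. Fix a small $\eta>0$, and take $c<c_0$ from Lemma \ref{lem:greedy}. Consider a balanced model with $F(\bo)=1$, and put $M=\max_\B F$. Call a type \emph{near} if two entries of $q_\tau$ exceed $1/2-\eta$, and \emph{far} otherwise.

For each far type, choose a $c$-good vector $p_\tau$. Let $x(t)$ be the blind point with blocks $tp_\tau$ on far types and $0$ on near types. Let $o(t)$ have blocks $tp_\tau+(1-t)\chi_i$ on far classes $(\tau,i)$ and $\chi_i$ on near classes. Since $o(t)\ge x(t)$, balance and (A1) give
\[
a^i:=\nabla_{\tau,i}F(o(t))/q_{\tau,i}\le y_\tau(x(t)).
\]
By \eqref{eq:good}, $F(o(t))+cF(x(t))$ is nondecreasing in $t$. Hence
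\[
F(o(1))+cF(x(1))\ge1.
\]
Starting from $x(1)$ and $o(1)$, we repeat this on the near types with $c_0$-good vectors. Both paths end at the same blind point, so
\[
(1+c_0)M\ge F(o(1))+c_0F(x(1))\ge1+(c_0-c)F(x(1)).
\]
We can choose the model with $M$ arbitrarily close to $\alpha=1/(1+c_0)$. Thus we may assume that $M\le\alpha+\eta\le1$ and $F(x(1))\le\eta$. Then $F(o(1))\ge1-\eta$.

We now build a function $H$ as in Lemma \ref{lem:pair}. Consider a near type, and name its labels so that $q_1$ and $q_2$ are the two largest entries of $q=q_\tau$. Let $\theta_i=\min\{q_1,q_2\}/q_i$ for $i=1,2$, and $\theta_i=0$ otherwise. Put $\epsilon=\sqrt\eta$, and give class $(\tau,i)$ the block
\[
(1-\epsilon)\Big(\frac{u+v}2(\chi_1+\chi_2)-(-1)^i\theta_i\frac{u-v}2(\chi_1-\chi_2)+w\chi_3\Big)+\frac{\epsilon}{k}\one.
\]
Keep the blocks $p_\tau$ on far types, and let $H(u,v,w)$ be the value of $F$ at the resulting point.

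The coefficients of $u$ and $v$ are proportional to convex combinations of $\chi_1$ and $\chi_2$, and their sum is $(1-\epsilon)(\chi_1+\chi_2)$. Hence $H$ is admissible. If $u=v$, the point is blind, so $H(v,v,w)\le M$. At such a point $H_u=H_v$, by balance and $q_1\theta_1=q_2\theta_2$.

It remains to estimate $H(1,0,0)$. Let $x^0$ be the blind point for $u=v=w=0$, and put $Y_\tau=\max_jy_{\tau,j}(x^0)$ for near $\tau$. Remove mass $\epsilon/k$ from a maximizing label of every near type. By (A1), this gives $\frac\epsilon k\sum_\tau Y_\tau\le F(x^0)\le1$. At every point above $x^0$, the derivatives of $F$ in a near block $(\tau,i)$ are at most $q_{\tau,i}Y_\tau$ in absolute value, by (A1) and (A2).

Compare the point for $(1,0,0)$ with the point whose near blocks are $(1-\epsilon)\chi_i+\epsilon\one/k$ and whose far blocks are $p_\tau$. The latter has value at least $(1-4\epsilon)(1-\eta)$, by Lemma \ref{lem:stable} with the far blocks fixed. In block $(\tau,i)$ the two points have $\ell_1$-distance at most $2(1-\theta_i)$, and $\sum_iq_i(1-\theta_i)\le2\eta$. Therefore
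\[
H(1,0,0)\ge(1-4\epsilon)(1-\eta)-4k\eta/\epsilon.
\]
The right side tends to $1$ as $\eta\to0$, while $H(v,v,w)\le\alpha+\eta$. This contradicts Lemma \ref{lem:pair}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:greedy}}\label{sec:pfgreedy}
Let $c>3/4$ and $m_i=q_i/(c+q_i)$. By concavity, $\sum_im_i\le k/(kc+1)<1$. Choose $h$ so that the numbers $p_i=\max\{m_i,h\}$ sum to $1$, and let $\Lambda=\{i:m_i<h\}$. The number $cp_i-q_i(1-p_i)$ is positive for $i\in\Lambda$ and zero otherwise. Put
\[
W=\sum_iq_i\max\Big\{1-p_i,\ 2\max_{j\ne i}p_j\Big\}=\sum_iq_i(1-p_i+d_i),\qquad d_i=\Big(2\max_{j\ne i}p_j+p_i-1\Big)^+.
\]

We first show that $W\le c$ implies the existence of a $c$-good vector. Suppose that $y\ge0$. Then
\begin{equation}\label{eq:deficit}
\ip{\chi_i-p}{a^i}\le(1-p_i)y_i+d_i\min_{l\in\Lambda}y_l.
\end{equation}
This is clear unless $a^i_j=-\nu<0$ for some $j\ne i$. In that case the other entries of $a^i$ are at least $\nu$, so $-\sum_{l\ne i}p_la^i_l\le\nu(2p_j+p_i-1)$. If this bound is positive, then $p_j$ exceeds the probability of a third label. Then $j\notin\Lambda$, and $\nu\le y_l$ for all $l\in\Lambda$. This proves \eqref{eq:deficit}. Since
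\[
c\ip py-\sum_iq_i(1-p_i)y_i\ge\Big(c-\sum_iq_i(1-p_i)\Big)\min_{l\in\Lambda}y_l,
\]
the condition $W\le c$ gives \eqref{eq:good} for $y\ge0$.

For a general pairwise monotone $y$, apply this to its positive part. With $\bar a=\sum_iq_ia^i$, some label $j$ satisfies $\sum_iq_ia_i^i\le cy_j^++\bar a_j$. If $y_j<0$, the right side is negative, whereas $cy_l+\bar a_l\ge0$ for $l\ne j$. So in all cases $\sum_iq_ia^i_i\le\max_j(cy_j+\bar a_j)$. The minimax theorem, applied to the tuples $(y,a^1,\dots,a^k)$ with entries in $[-1,1]$, now gives a $c$-good vector.

The function $W$ is continuous in $(q,c)$. By compactness, it suffices to prove the following for $c=c_0$: we have $W\le c$, with equality only if two entries of $q$ equal $1/2$. Assume $q_1\ge\cdots\ge q_k$, so that $p_1\ge\cdots\ge p_k$.

\medskip\noindent\textbf{Case 1.} Suppose $2p_1+p_2\le1$. Then all $d_i$ vanish, and $W=\sum_iq_i(1-p_i)<c$.

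In the other cases $p_1>1/3\ge h$. Hence $p_1=m_1$ and $q_1(1-p_1)=cp_1$.

\medskip\noindent\textbf{Case 2.} Suppose $p_1+2p_2\le1<2p_1+p_2$. If $p_2=h$ or $p_1\ge1/2$, then $W=cp_1+2p_1(1-q_1)$. In this situation $W<c$ is equivalent to $2q_1(1-q_1)<c^2$, which holds because $c^2>1/2$.

Otherwise $p_2=m_2$ and $p_1<1/2$, and so $W\le cp_1+2p_1q_2+1-q_1-q_2$. We substitute $q_1=cp_1/(1-p_1)$ and $q_2=cp_2/(1-p_2)>c(1-2p_1)/(2p_1)$ to obtain
\[
W-c<1-c\Big(p_1-2+\frac1{1-p_1}+\frac1{2p_1}\Big).
\]
Since $1/(1-p_1)\ge(3+9p_1)/4$, the bracket is at least
\[
\frac{13p_1}4+\frac1{2p_1}-\frac54\ge\sqrt{13/2}-\frac54>1.29>\frac1c.
\]
Hence $W<c$.

\medskip\noindent\textbf{Case 3.} Suppose $p_1+2p_2>1$. Then $p_2>p_3$, so $p_2=m_2$. We also have $p_1<1/2$. Indeed, otherwise $q_1\ge c$ and $p_2\le1-c$, which gives $p_1+2p_2\le\frac1{1+c}+2(1-c)=1$.

Put $Q=q_1+q_2\ge1/2$. Using $q_ip_i=q_i-cp_i$ for $i=1,2$, we get
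\[
W\le2q_1p_2+2q_2p_1+1-Q=2(Q+c)(p_1+p_2)+1-3Q.
\]
By concavity, $p_1+p_2\le2Q/(2c+Q)$, with equality only if $q_1=q_2$. Therefore
\[
(2c+Q)(c-W)\ge2c^2-2c+(3c-1)Q-Q^2=(1-Q)(Q+2-3c)\ge0.
\]
Since $3c-2<1/2$, the equality $W=c$ requires $Q=1$ and $q_1=q_2$. \qed

\subsection{Proof of Lemma \ref{lem:pair}}\label{sec:pfpair}
For $v,w\ge0$ with $s=1-2v-w\ge0$, put
\[
G=H(v,v,w),\qquad T=H(1-v-w,v,w),\qquad(a_1,a_2,a_3)=\nabla H(1-v-w,v,w).
\]
Let $M=\max G$. The hypothesis gives $\nabla H(v,v,w)=(y,y,b)$ with $y=G_v/2$ and $b=G_w$. By (A1), $y$ and $b$ are nonincreasing in both variables, and
\begin{equation}\label{eq:vert}
a_1\le y,\qquad a_3\le b,\qquad sa_1\le T-G\le sy.
\end{equation}
By (A2), $y\ge0$ and $b\ge-y$. For $0\le\beta\le1$, we also have
\begin{equation}\label{eq:top}
T_v+\beta T_w=(a_2+a_3)-(1+\beta)a_1-(1-\beta)a_3\ge-(1+\beta)a_1-(1-\beta)b.
\end{equation}
Put $\Phi=(1-\alpha)G+\alpha T$. Since $2(1-\alpha)=\alpha(1+\alpha)$, it follows that
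\begin{equation}\label{eq:Phi}
\Phi_v+\beta\Phi_w\ge\alpha(1+\beta)(y-a_1)+(\beta-\alpha)(b-\alpha y).
\end{equation}
So $\Phi$ is nondecreasing in the direction $(1,\alpha)$. As $\Phi=G$ on $s=0$, we have $\Phi\le M$ everywhere.

Suppose that the lemma fails. Then there is a sequence of such functions $H$ with $H(1,0,0)=1$ and $\limsup M\le\alpha$. We omit the index of the sequence, and all limits refer to it.

\medskip\noindent\textbf{Step 1: limits on a line.}
Let $\ell(v)=(v,\alpha v)$ for $0<v<1/(2+\alpha)$, and let $s(v)=1-(2+\alpha)v$. Since $\Phi(0,0)\ge\alpha$, \eqref{eq:Phi} shows that $\Phi\circ\ell\to\alpha$ uniformly and that $\int(y-a_1)\circ\ell\to0$. By \eqref{eq:vert}, $(T-G-sy)\circ\ell\to0$ in $L^1$.

From $0\le G\le M$ and monotonicity, we get $2v\,y(\ell(v))\le M$ and $\alpha v\,b(\ell(v))\le M$. Thus $y\circ\ell$ and $b\circ\ell$ are monotone and locally uniformly bounded. By Helly's selection theorem, we may assume that they converge pointwise to nonincreasing functions $Y$ and $B$. We may also assume that $G\circ\ell$ and $T\circ\ell$ converge locally uniformly to functions $\bar G$ and $\bar T$. Almost everywhere,
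\[
\bar G'=2Y+\alpha B,\qquad\bar T=\bar G+sY,\qquad\bar G+\alpha sY=\alpha.
\]
The monotone function $Y$ agrees almost everywhere with a locally Lipschitz function, so it agrees with it everywhere. Hence the last two identities hold everywhere.

\medskip\noindent\textbf{Step 2: the form of $Y$.}
For $\beta\in\{0,1\}$ and small $h>0$, integrate \eqref{eq:Phi} along the segment from $\ell(v)$ to $\ell(v)+h(1,\beta)$. The increase of $\Phi$ is at most $M-\Phi(\ell(v))=o(1)$. The segment lies coordinatewise between $\ell(v)$ and $\ell(v+h/\alpha)$, which bounds $y$ and $b$ on it from both sides. Pass to the limit, divide by $h$, and let $h\to0$. We obtain $(\beta-\alpha)(B-\alpha Y)\le0$ at every continuity point of $B$, for both values of $\beta$.

Thus $B=\alpha Y$ almost everywhere. Step 1 now gives $sY'=-(1+\alpha)Y$, and therefore
\[
Y=K\,s^{(1+\alpha)/(2+\alpha)},\qquad\bar G'=(2+\alpha^2)Y,\qquad\bar T'=-(1+2\alpha-\alpha^2)Y
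\]
for a constant $K\ge0$.

We check that $K>0$. By \eqref{eq:vert}, $a_1\le T/s$. So \eqref{eq:top} with $\beta=1$ gives $T(h,h)\ge(1-3h)^{2/3}$. On the other hand, $T(h,h)\le M+y(\ell(h))$ by \eqref{eq:vert}. Taking $h=1/10$, we get $Y(1/10)\ge0.7-\alpha>0$. Hence $Y$ is strictly concave.

\medskip\noindent\textbf{Step 3: a contradiction off the line.}
Fix $w=1/10$, and put $v_1=w/\alpha$ and $v_2=0.15<v_1$. For $v\in[v_2,v_1]$, define
\[
\sigma=1-2v-w,\qquad\delta=w-\alpha v,\qquad v_0=v-\frac{\delta}{1-\alpha},\qquad\Gamma(v)=\bar G(v_1)-2\int_v^{v_1}Y.
\]
Here $\sigma>0$, $v_0>0.1$ and $v_1=v+\delta/\alpha$. Let $D(v)=G(v,w)-\Gamma(v)$. Then $D(v_1)\to0$. Since $y(v,w)\le y(\ell(v))$ on the interval, we also have $D(v_2)\ge-o(1)$.

The segment from $\ell(v_0)$ to $(v,w)$ has direction $(1,1)$. At its point with first coordinate $v'$, we have $a_1\le y(\ell(v'))$. By \eqref{eq:top}, uniformly in $v$,
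\[
T(v,w)\ge\bar T(v_0)-2\int_{v_0}^vY-o(1)=\Gamma(v)+\sigma Y(v)+J(v)-o(1),
\]
where the formulas of Step 2 give
\[
J(v)=\delta Y(v)-(1-\alpha)^2\int_{v_0}^vY-\alpha^2\int_v^{v_1}Y.
\]
If $Y$ is replaced by its tangent line at $v$, this expression vanishes. By strict concavity, $J(v)>0$ for $v<v_1$.

Now \eqref{eq:vert} yields $D+\sigma D'/2\ge J-o(1)$, that is,
\[
(D/\sigma)'\ge2J/\sigma^2-o(1).
\]
Integrating over $[v_2,v_1]$ contradicts $D(v_1)\to0$ and $D(v_2)\ge-o(1)$. \qed

\section{An improved upper bound for $k=3,4$}\label{sec:upper}
\subsection{Key lemma}
In this section it is convenient to let $w$ start at $-d$, where $d=0.28$. Put
\[
s=1-2v-w,\qquad\Omega=\{(v,w):v\ge0,\ w\ge-d,\ s>0\}.
\]

\begin{lemma}\label{lem:kernel}
There is a $C^1$ function $G$ on $\Omega$ with $G(0,-d)=0$ and the following properties. The function $y=G_v/2$ is $C^1$, and both $y$ and $b=G_w$ are piecewise smooth. With $a_2=y+sy_v$ and $a_3=b+sy_w$, each piece satisfies
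\begin{gather}
y_v,\ y_w,\ y_{vv},\ y_{vw}\le0,\label{H1}\\
b_w\le0,\qquad b_w+sy_{ww}\le0,\label{H2}\\
y+a_2\ge0,\qquad a_2+a_3\ge0,\qquad a_3\ge0.\label{H3}
\end{gather}
Moreover, $\sup G<0.564\,(1+d)\,y(0,-d)$.
\end{lemma}

We prove this lemma in Section \ref{sec:pfkernel}. Note that \eqref{H1} and \eqref{H3} imply $y\ge0$ and $b\ge0$.

\subsection{The hard model}
\begin{theorem}\label{thm:upper}
For every $k\ge3$, we have $\rho_k<0.564$.
\end{theorem}
\begin{proof}
For $(v,w)\in\Omega$ and $t=u-v\in[0,s]$, put
\[
H(u,v,w)=G(v,w)+t\,y(v,w)\ge0.
\]
Then $\nabla H=(y,\ y+ty_v,\ b+ty_w)$. So $H_u=H_v$ at $t=0$, and the rule $H(u,v,w)=H(v,u,w)$ extends $H$ to a $C^1$ function on both sides of the plane $u=v$. For $u\ge v$, the second derivatives are
\begin{gather*}
H_{uu}=0,\qquad H_{uv}=y_v,\qquad H_{uw}=y_w,\\
H_{vv}=ty_{vv},\qquad H_{vw}=y_w+ty_{vw},\qquad H_{ww}=b_w+ty_{ww}.
\end{gather*}
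They are nonpositive by \eqref{H1} and \eqref{H2}. Since $\nabla H$ is continuous, it is nonincreasing in each variable. Also $\nabla H\ge(y,a_2,a_3)$ for $u\ge v$. By \eqref{H3}, $\nabla H$ is pairwise monotone and $H_w\ge0$.

Take a single type with $q=(\frac12,\frac12,0,\dots,0)$, and denote its two blocks by $x_1$ and $x_2$. For small $\epsilon>0$, put $\lambda=(1-\epsilon)(1+d)/2$ and
\[
F(x)=H\Big(\lambda(x_{1,1}+x_{2,2}),\ \lambda(x_{1,2}+x_{2,1}),\ -d+\lambda\sum_{j\ge3}(x_{1,j}+x_{2,j})\Big).
\]
The three arguments sum to less than $1$, so $F$ is well defined. Its block gradients are
\[
\lambda(H_u,H_v,H_w,\dots,H_w)\qquad\text{and}\qquad\lambda(H_v,H_u,H_w,\dots,H_w).
\]
Hence $F$ is admissible. At a blind point $u=v$, so the two gradients are equal and $F\le\sup G$. Thus $F$ is a balanced model. As $F(\bo)=(1-\epsilon)(1+d)\,y(0,-d)$, the theorem follows by letting $\epsilon\to0$.
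\end{proof}

\subsection{Proof of Lemma \ref{lem:kernel}}\label{sec:pfkernel}
For $0<s\le1$, define
\begin{gather*}
\psi(s)=s^{-1/3}\exp(-s/6),\qquad J(s)=\int_0^s\psi,\qquad\psi_1=\psi(1),\qquad A=J(1)+2\psi_1,\\
N(s)=A-J(s)+s\psi(s),\qquad K(s)=A-J(s)+2s\psi(s).
\end{gather*}
Also let $E=\exp(-w/2)$. We have $\psi'=-(\frac1{3s}+\frac16)\psi$, $N'=s\psi'$ and $K'=(1-s)\psi/3$. So $N$ decreases from $A$ to $3\psi_1$, and $K$ increases from $A$ to $4\psi_1$. The alternating series
\[
J(1)=\sum_{i\ge0}\frac{(-1/6)^i}{i!\,(i+\frac23)},\qquad\int_0^1J=\sum_{i\ge0}\frac{(-1/6)^i}{i!\,(i+\frac23)(i+\frac53)},
\]
together with the exponential series, give
\begin{equation}\label{eq:num}
\begin{gathered}
0.84648<\psi_1<0.84649,\qquad1.40500<J(1)<1.40501,\\
\int_0^1J<0.86388,\qquad\exp(d/2)<1.15028.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{eq:A}
3\psi_1\exp(d/2)<A<4\psi_1.
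\end{equation}

We define a continuous function $\sigma(w)$ with $\sigma(0)=0$. For $-d\le w<0$, let $\sigma$ solve $EN(\sigma)=A$. By \eqref{eq:A}, it lies in $(0,1)$, and it decreases with $w$. For $0<w<w_1:=2\log(4\psi_1/A)$, let $\sigma$ solve $EK(\sigma)=A$. It increases from $0$ to $1$. For $w\ge w_1$, put $\sigma=1$.

The curves $s=1$ and $s=\sigma(w)$ cut $\Omega$ into four regions. We define $y$ and $b$ on each of them, and we write $\kappa=-y_w$. Subscripts $v$ and $w$ always refer to the coordinates $(v,w)$, while $\partial_s=-\frac12\partial_v$ is taken at fixed $w$. In each region we have $\partial_sb=\kappa$, that is, $b_v=2y_w$. The functions $y$, $\nabla y$ and $b$ will agree along the common boundaries. Hence a function $G$ with gradient $(2y,b)$ exists.

\subsubsection{The region $\sigma(w)\le s\le1$}
Put
\[
y=A-E(A-J),\qquad b=EK-A+s\kappa.
\]
Differentiation gives
\[
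y_v=-2E\psi,\qquad y_{vv}=4E\psi',\qquad\kappa=E\Big(\psi-\frac{A-J}2\Big),\qquad\partial_s\kappa=\frac{s-1}{3s}E\psi\le0.
\]
Since $\kappa=0$ at $s=1$, we have $0\le\kappa\le E\psi$. Together with $y_{vw}=2\partial_s\kappa$, this proves \eqref{H1}. Next, $\partial_sb=EK'+\kappa+s\partial_s\kappa=\kappa$. We also have $y_{ww}=\kappa/2+\partial_s\kappa$ and
\[
b_w=-(1+s)E\psi-s\kappa/2,\qquad b_w+sy_{ww}=-(1+s)E\psi+s\partial_s\kappa.
\]
This proves \eqref{H2}. Finally,
\[
y+a_2=2(A-EN),\qquad a_3=-a_2=EK-A.
\]
For $w\le0$, we have $EN\le A$ because $s\ge\sigma$, and $EK\ge A$ because $E\ge1$. For $w\ge0$, we have $EN\le A$ because $E\le1$, and $EK\ge A$ because $s\ge\sigma$. This proves \eqref{H3}. We call this the main region.

\subsubsection{The region $s\ge1$}
Here $w\le-2v$, so $0\le v\le d/2$. Put
\[
y=A-2\psi_1\exp(v),\qquad b=4\psi_1E-A.
\]
On $s=1$ we have $E=\exp(v)$. So $y$, $y_v$, $y_w=0$ and $b$ agree with their values in the main region. Conditions \eqref{H1} and \eqref{H2} are immediate. By \eqref{eq:A}, $a_3=b>0$. Moreover,
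\[
a_2+a_3=2\psi_1\exp(v)\Big(2\exp\Big(\frac{s-1}2\Big)-1-s\Big)\ge0.
\]
Since $2+s\le3+d-2v\le3\exp(d/2-v)$, \eqref{eq:A} also gives $y+a_2=2A-2\psi_1(2+s)\exp(v)>0$.

\subsubsection{The region $w<0$, $s\le\sigma(w)$}
Let $m(w)=E\psi(\sigma)$, and put
\[
y=sm,\qquad b=(\sigma+s)m-\tfrac12(\sigma^2+s^2)m'.
\]
The equation for $\sigma$ says that $\sigma m=A-E(A-J(\sigma))$. Differentiating it, we get
\[
m'=\frac{E(A-J(\sigma))}{2\sigma}=\frac A2\Big(\sigma+\frac{\sigma^2\psi(\sigma)}{A-J(\sigma)}\Big)^{-1}>0.
\]
The last bracket increases with $\sigma$, and $\sigma'<0$. Hence $m''\ge0$.

Now $y_v=-2m$ and $\kappa=m-sm'=\partial_sb$. At $s=\sigma$, the values of $y$, $y_v$, $\kappa$ and $b$ agree with those in the main region. In particular, $\kappa\ge\kappa_0:=m-\sigma m'\ge0$. With $y_{vv}=0$ and $y_{vw}=-2m'$, we obtain \eqref{H1}. Condition \eqref{H3} follows from
\[
a_2=-y\le0,\qquad a_2+a_3=(\sigma-s)\Big(m-\frac{\sigma+s}2m'\Big)\ge0.
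\]

For \eqref{H2}, we compute $y_{ww}=sm''-2m'$ and
\begin{align*}
b_w&=(\sigma'-1)\kappa_0+2sm'-\tfrac12(\sigma^2+s^2)m'',\\
b_w+sy_{ww}&=(\sigma'-1)\kappa_0-\tfrac12(\sigma^2-s^2)m''\le0.
\end{align*}
If $\sigma m''\ge2m'$, then $b_w\le s(2m'-\sigma m'')\le0$. Otherwise $b_w$ increases with $s$ on $(0,\sigma]$. At $s=\sigma$ it equals its value in the main region, because $b$ and $\partial_sb$ agree along that curve. So $b_w\le0$ in both cases.

\subsubsection{The region $w>0$, $s\le\sigma(w)$}
Let $g(w)$ be the value at $s=\sigma(w)$ of the formula for $\kappa$ in the main region. It is continuous, nonnegative and nonincreasing, and it vanishes for $w\ge w_1$. For $0\le v<1/2$, let $w_0(v)\in(0,w_1)$ solve $w_0+\sigma(w_0)=1-2v$. The function $w_0$ is decreasing, and the region is $\{w\ge w_0(v)\}$. Put
\[
y(v,w)=y(v,w_0(v))-\int_{w_0(v)}^wg,\qquad b=s\,g(w),
\]
where $y(v,w_0(v))$ is taken from the main region. Then $\kappa=g=\partial_sb$. On the boundary, the main region has $b=s\kappa$, so $y$, $\nabla y$ and $b$ agree there.

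The derivative $y_v$ does not depend on $w$. It equals $-2\exp(-w_0/2)\,\psi(\sigma(w_0))$, which is negative and decreases with $v$. This proves \eqref{H1}. Next, $b_w=-g+sg'\le0$ and $b_w+sy_{ww}=-g\le0$, which is \eqref{H2}. Finally, $a_3=0$ throughout, and $a_2=0$ at $w=w_0$. Since $g(w)\le g(w_0)\le|y_v|/2$, we have $(a_2)_w=-g-y_v\ge0$. Thus $y\ge a_2\ge0$, and \eqref{H3} holds.

\subsubsection{The value of $\sup G$}
The functions $y$ and $b$ are nonnegative and nonincreasing, hence bounded. So $G$ extends continuously to the closure of $\Omega$, and its maximum is attained on the side $s=0$. Along this side, the derivative of $G$ with respect to $w$ is $b-y$. For $w<0$ we have $y=0$ there, and for $w>0$ we have $b=0$. The maximum is therefore $G(1/2,0)$.

We integrate along $v=0$ from $w=-d$ to $w=0$, and then along $w=0$, where $y=J(s)$. By \eqref{eq:num},
\[
\sup G=8\psi_1\big(\exp(d/2)-1\big)-Ad+\int_0^1J<1.0142.
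\]
On the other hand, $(1+d)\,y(0,-d)=1.28\,J(1)>1.7984$. Since $1.0142/1.7984<0.564$, the proof is complete. \qed

\section{Conclusion}\label{sec:con}
For every fixed $k\ge2$, Algorithm \ref{alg} approaches the best ratio that can be achieved with polynomially many value queries. Combining our theorems with \cite{Agg,Chen,WZ}, this ratio satisfies
\[
\rho_2=\frac12,\qquad\frac{\sqrt{17}-3}{2}<\rho_3,\rho_4<0.564,\qquad\rho_k=\frac{k}{2k-1}\quad(k\ge5).
\]
In particular, the nonmonotone problem is strictly harder than the monotone one exactly for $k=2,3,4$. It remains open to find $\rho_3$ and $\rho_4$ in closed form, and to decide whether they are equal.

\end{document}
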